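# Smooth lattice polytopes with few lattice points in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lundman classified the smooth 3-polytopes with at most 16 lattice points. We extend his theorem to every dimension $d\ge4$, in the range of at most $\frac32(d+2)(d-1)-2$ lattice points. This range is optimal for our list of types, whereas the previously known range was linear in $d$. In particular, there are exactly 581 smooth 4-polytopes with at most 25 lattice points. The main tool is a description of all cubics through the lattice points of a smooth polytope with no facet of width one.

## 1. Introduction

A lattice polytope $P$ is *smooth* if the primitive edge directions at each vertex form a lattice basis. We work up to affine lattice isomorphism. We write $|P|$ for the number of lattice points, $\Delta_d$ for the unimodular simplex, and $x_I=\sum_{i\in I}x_i$.

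A *strict Cayley polytope of order $s$* is $\operatorname{conv}\bigcup_{a=0}^k(P_a\times\{se_a\})$, where $k\ge1$, $e_0=0$, and the $P_a$ have the same normal fan. If $s=1$ and the $P_a$ are smooth, we call it a *scroll*. Scrolls are smooth.

### Previous results

- Bogart et al. [3] proved that only finitely many smooth polytopes have a given number of lattice points. Lorenz [6] listed those with $d\le3$ and $|P|\le12$.
- Lundman [7] proved that there are 103 smooth 3-polytopes with $|P|\le16$. All but four are strict Cayley polytopes, and those four are blow-ups of strict Cayley polytopes.
- Balletti [1] enumerated by computer the lattice polytopes of normalized volume at most $36,24,20,16$ in dimensions $3,4,5,6$ respectively. He also proved a structure theorem for smooth $d$-polytopes with $|P|\le3d-4$. To my knowledge, this is the best previous range in general dimension.

### New results

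Let $\ell\in\mathbb Z_{\ge1}^d$ and $A,B\subseteq[d]$ be such that the integers $c_i=\ell_i+[i\in A]+[i\in B]$ all have the same parity. In the hyperplane $\sum y_i=2$ of $\mathbb R^d\times\mathbb R$, define
$$V(\ell;A,B)=\Big\{(y,t):\ y\ge0,\ \ (y_A-1)_+\le t\le \tfrac12\textstyle\sum_i c_iy_i-(y_B-1)_+\Big\},$$
where $u_+=\max(u,0)$. Put
$$N(3)=19,\qquad N(d)=\tfrac32(d+2)(d-1)-2\quad(d\ge4).$$
Thus $N(4)=25$, $N(5)=40$ and $N(6)=58$.

**Theorem 1.** *Let $d\ge3$, and let $P$ be a smooth $d$-polytope with $|P|\le N(d)$. Then exactly one of the following holds.*

1. *$P$ is a scroll.*
2. *$P\cong2\Delta_d$.*
3. *$P\cong V(\ell;A,B)$, and $P$ is not the prism $2\Delta_{d-1}\times[0,1]$.*
4. *$d=3$, and $P$ is $3\Delta_3$ with one, two, three or four unit corners cut off.*

*For every $d\ge3$, this fails with $N(d)+1$ in place of $N(d)$.*

*Each $V(\ell;A,B)$ is smooth, and is a strict Cayley polytope of order 2 blown up along at most two disjoint faces. With $a=|A|$ and $b=|B|$,*
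$$|V(\ell;A,B)|=d(d+1)+\tfrac12\Big((d+1)\textstyle\sum_i(\ell_i-1)+a(d-a)+b(d-b)\Big).\tag{1}$$
*Two of them are isomorphic exactly when their data differ by permuting $[d]$, exchanging $A$ and $B$, and complementing $A$ or $B$.*

**Corollary 2.**

*(a) The number of smooth $d$-polytopes with $|P|\le(d+1)^2$ that are not strict Cayley polytopes is $4$ for $d=3$, is $3$ for $d=4,5$, and is $2$ for all $d\ge6$.*

*(b) There are exactly 193 smooth 3-polytopes with $|P|\le19$, and exactly 581 smooth 4-polytopes with $|P|\le25$.*

The case $d=3$ of (a) is Lundman's structure theorem. For general $d$, scrolls are described through their lower-dimensional constituents. We count them only for $d=3,4$.

I recall an announcement by K. Huang of a computer enumeration in dimension three going well beyond 19 points, but have no written reference for it. I therefore claim no priority for the three-dimensional list. The main contributions are the results for $d\ge4$ and Theorem 3 below.

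The *facet function* of a facet is the primitive integral affine function that vanishes on it and is nonnegative on $P$. Its maximum on $P$ is the *width* of the facet. An *$s$-system of dimension $k$* is a set of $k+1$ facet functions whose sum is identically $s$.

For a 2-system $R=\{y_0,\dots,y_k\}$, let $C_R$ be the span of the cubics
$$y_ay_b(y_a-y_b)\quad(a<b),\qquad y_ay_by_c\quad(a<b<c).\tag{2}$$
These vanish at all lattice points of $P$. Put $k_R=k$ and $\varphi(k)=\binom{k+2}3$.

**Theorem 3.** *Let $P$ be a smooth $d$-polytope that is not a scroll.*

*(a) The space of polynomials of degree at most 3 vanishing at all lattice points of $P$ is $\sum_RC_R$, where $R$ runs over the 2-systems. Hence*
$$|P|\ge\binom{d+3}3-\sum_R\varphi(k_R).\tag{3}$$
*In particular, $|P|\ge\binom{d+3}3$ if all facets have width at least 3.*

*(b) If $P$ has a 2-system of dimension $k$ with $1\le k\le d-1$, then*
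$$|P|\ge\tfrac12(d+2)(k+1)(d-k+1)-1.$$
*This bound is attained for all such $d$ and $k$.*

Systems correspond to Batyrev's primitive collections with sum zero [2]; see also [4]. Polynomials through lattice points govern osculating spaces of toric varieties [8, 10]. For the link between width one and families of lines, see [5]. The extremal examples in (b) also occur in the theory of Togliatti systems [9]. No proof below uses a computer, apart from relying on Lorenz's list of small polygons.

## 2. Local structure

Faces of a smooth polytope $P$ are smooth, and their facet functions are restrictions of those of $P$.

Fix a vertex $v$. The facet functions $x_1,\dots,x_d$ vanishing at $v$ are lattice coordinates, in which $v=0$ and the edge directions are $e_1,\dots,e_d$. Suppose edge $i$ has length $\ell_i$. It ends on a facet with function $\ell_i-x_i+\sum_{j\ne i}b_{ij}x_j$. The edge directions at its far end are $-e_i$ and $e_j+b_{ij}e_i$. Therefore
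$$e_j+[0,\ell_i+b_{ij}]\,e_i\subseteq P.\tag{4}$$

If a facet function $y$ has $y(v)=1$, then
$$y=1-x_I+\sum_{j\notin I}b_jx_j,\qquad I\neq\emptyset,\quad b_j\ge0.$$
Here $I$ indexes the edges at $v$ that end on $y=0$. We call $I$ a *block*, and we call $j\notin I$ an *exit* of $I$ if $b_j>0$. The blocks partition the edges of length one at $v$.

**Lemma 4.** *If $e_i+e_j\notin P$, where $i=j$ is allowed, then $i$ and $j$ lie in a common block. For every exit $m$ of that block, $e_m+\operatorname{conv}(0,2e_i,2e_j)\subseteq P$.*

*Proof.* If $i=j$, then $\ell_i=1$. If $i\ne j$, then (4) gives $\ell_i+b_{ij}=0$. The 2-face spanned by $e_i,e_j$ is then $\operatorname{conv}(0,\ell_ie_i,e_j)$, and smoothness forces $\ell_i=1$ and $b_{ij}=-1$. The last assertion follows from (4). ∎

**Lemma 5.**

*(a) Suppose all facets have width at least $s$. Then every facet function $y_0$ of width $s$ lies in exactly one $s$-system $\{y_0,\dots,y_k\}$. This system gives a lattice projection of $P$ onto $s\Delta_k$. Distinct $s$-systems are disjoint.*

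*(b) If $\{y_0,\dots,y_k\}$ is a 1-system, then $P$ is the scroll built from the faces $P_a=\{y_a=1\}$.*

*(c) The following are equivalent: $P$ is a scroll; some facet has width 1; some vertex has a block without exit; every vertex has one.*

*Proof.* (a) At a vertex maximizing $y_0$, write $y_0=s-\sum c_ix_i$ with $c_i\ge0$. Each $x_i$ attains the value $s$, so $c_i\le1$. This gives a system.

In any $s$-system every member attains $s$, and the face $y_0=s$ is the intersection of the other members' facets. Since $P$ is simple, $y_0$ determines the system. At a vertex of that face, $y_1,\dots,y_k$ are among the coordinates, so we have a lattice projection.

(b) Every vertex lies in some $P_a$. A vertex of $P_0$ is joined by an edge to each other $P_a$. This edge lies in all $d-k$ facets through the vertex that are outside the system. So $P_0$ and $P_a$ have the same normal cone at its two ends, and their normal fans agree.

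(c) The barycentric coordinates of a scroll form a 1-system. A block without exit gives a 1-system, and a 1-system gives such a block at every vertex. Now apply (a) and (b). ∎

From now until the end of Section 4, $P$ is not a scroll, and *system* means 2-system. A point is not a scroll.

The *support* of a system at $v$ is the set of $i$ such that some member is nonconstant along $e_i$.

**Lemma 6.** *At a vertex $v$, a system $R$ has one of two forms.*

- **Pure:** *its members are $2-x_K$ and the $x_i$ with $i\in K$. Its support is $K$.*
- **Mixed:** *there are distinct blocks $I,J$ and nonempty sets $I'\subseteq I$, $J'\subseteq J$ such that its members are*
$$1-x_I+x_{J'},\qquad 1-x_J+x_{I'},\qquad x_z\ \ (z\in Z),$$
*where $Z=(I\setminus I')\cup(J\setminus J')$. Its support is $I\cup J$.*

*Distinct mixed systems have disjoint supports, and all the sets $K$ and $Z$ are pairwise disjoint.*

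*Let $R$ be mixed. Every other system is constant along $e_z$ for $z\in Z$. For $i\in I'$ and $j\in J'$, every other system is constant along at least one of $e_i,e_j$.*

*Proof.* Either one member equals 2 at $v$, or two members equal 1. The remaining members are coordinates.

In the second case, write the two members in block form, with blocks $I$ and $J$. Their sum is $2-x_Z$, where $Z$ indexes the remaining members. Comparing coefficients gives the stated form. The sets $I',J'$ are nonempty because every block has an exit.

The disjointness statements hold because distinct systems share no facet. Finally, $e_j+2e_i\in P$ by (4), so no system contains both $x_i$ and $x_j$. ∎

## 3. Proof of Theorem 3(a)

The lattice points of $2\Delta_k$ admit unique interpolation in degree at most 2. So the polynomials of degree at most 3 vanishing on them form a space of dimension $\varphi(k)$. The $\binom{k+1}2+\binom{k+1}3=\varphi(k)$ cubics (2) are a basis of this space.

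**Lemma 7.** *Let $h$ be a facet function of width $w$. Let $q$ have degree at most 2 and vanish at all lattice points of $P$ with $h>0$. If $w\ge3$, then $q=0$. If $w=2$, then $hq\in C_R$ for the system $R$ containing $h$.*

*Proof.* At a vertex maximizing $h$, write $h=w-\sum c_ix_i$ with $c_i\ge0$. Since $x_i$ attains 2, we have $2c_i\le w$.

Suppose $2c_i=w$. Then $x_i$ has width 2, and
$$c_i(2-x_i)=h+\sum_{j\ne i}c_jx_j.$$
At a vertex with $x_i=2$, the function $h$ and the other $x_j$ with $c_j>0$ all vanish. They are therefore distinct lattice coordinates there. The displayed identity forces $c_i=1$, and so $w=2$.

Put $K=\{i:c_i>0\}$ if $w=2$, and $K=\emptyset$ otherwise. Take $i,j$, possibly equal, not both in $K$. Then $c_i+c_j<w$. We claim that the coefficient of $x_ix_j$ in $q$ is zero.

If $e_i+e_j\in P$, take the second difference of $q$ on $\{0,e_i\}+\{0,e_j\}$.

Otherwise let $m$ be an exit as in Lemma 4, and translate this set by $e_m$. This works unless $h(e_m+e_i+e_j)=0$. In that case $h$ also vanishes at $e_m+2e_i$ and $e_m+2e_j$, so $c_i=c_j>0$. Then $e_m+3e_i\notin P$, so $b_{im}=1$. The edge from the vertex $e_i$ in direction $e_m+e_i$ thus reaches the facet $h=0$ in one lattice step. Smoothness gives $h(e_i)=1$, that is, $w-1=c_i\le w/2$. Hence $w=2$ and $i,j\in K$, a contradiction. This proves the claim.

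Since $q$ also vanishes at $0$ and at every $e_i$, it is a polynomial in the $x_i$ with $i\in K$. It is zero if $K=\emptyset$. Otherwise $hq$ vanishes at all lattice points of $2\Delta_{|K|}$, and so lies in $C_R$. ∎

Now let $f$ have degree at most 3 and vanish at the lattice points of $P$. Put $\tau(a,b,c)=\partial_a\partial_b\partial_cf$. For lattice vectors $a,b,c$, taking a third difference gives
$$\tau(a,b,c)=0\ \text{ if $P$ contains a lattice translate of }\{0,a\}+\{0,b\}+\{0,c\}.\tag{5}$$
We prove $f\in\sum C_R$ by induction on $d$. The case $d=0$ is trivial.

### Case A: some facet $F=\{h=0\}$ is not a scroll

By induction, $f|_F=\sum_Sg_S$, where $S$ runs over the systems of $F$ and $g_S\in C_S$. Regard the members $y_0,\dots,y_k$ of $S$ as facet functions of $P$. Then
$$y_0+\dots+y_k=2+\beta h$$
for an integer $\beta$. Since $h$ attains 2, we have $\beta\ge-1$.

If $\beta=0$, then $S$ is a system of $P$. If $\beta=-1$, then $S\cup\{h\}$ is one. In both cases $g_S$ extends, by the same expression, to an element of some $C_R$. We subtract that element from $f$.

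We now show that $g_S=0$ whenever $\beta\ge1$. It follows that $f=hq$, and Lemma 7 finishes Case A.

By symmetry, it suffices to treat first the coefficient $\alpha$ of $y_0y_1(y_0-y_1)$, and then, if $k\ge2$, the coefficient $\gamma$ of $y_0y_1y_2$. For $r=1,2$, let $F_r$ be the face of $F$ on which $y_a=0$ for all $a>r$. On $F_1$ we have $g_S=\alpha y_0y_1(y_0-y_1)$. Once all coefficients of the first kind vanish, we have $g_S=\gamma y_0y_1y_2$ on $F_2$.

At a vertex of $F$, write $e_h$ for the direction of the edge leaving $F$.

**A1. $S$ is pure at every vertex of $F_r$.** At a vertex with $y_0=2$, consider the $r$ edges along which $y_1,\dots,y_r$ increase. They have length 2 and end on $y_0=0$. By (4), $P$ contains $e_h+(2+\beta)\Delta_r$. So $\tau$ vanishes on the span of these edges.

Every other system of $F$ is constant along these edges. Indeed, a nonconstant member would vanish at exactly one end of such an edge, and would therefore belong to $S$. Hence the third derivatives of $g_S$ vanish on this span. This gives $\alpha=0$ if $r=1$, and $\gamma=0$ if $r=2$.

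In the remaining cases, $S$ is mixed at some vertex $v$ of $F_r$. After relabelling $y_0,\dots,y_r$, Lemma 6 applied to $F$ gives
$$y_0=1-x_I+x_{J'}+(p-1)h,\qquad y_1=1-x_J+x_{I'}+(p'-1)h.$$
Here $p,p'\ge0$ and $p+p'=2+\beta\ge3$. Fix $i\in I'$ and $j\in J'$.

**A2. The mixed case with $r=1$.** By symmetry, assume $p\ge2$. Work in the 3-face with coordinates $(x_i,x_j,h)$. Its face $G=\{h=0\}$ contains $(2,1,0)$ and $(1,2,0)$. So $G$ has a relative interior lattice point and is not a scroll.

We find the following points in $P$.

- By (4), $P$ contains $(0,0,1)$ and $(p,0,1)$.
- By Lemma 4 at $v$, either $(0,1,1)\in P$, or $p'=0$ and $(1,1,1)\in P$. In the latter case $p\ge3$.
- At the vertex $e_i$, the edge directions are $-e_i$, $a=(1,1,0)$ and $c=(p-1,0,1)$. Either $e_i+a+c=(p+1,1,1)\in P$, or $a$ and $c$ lie in one block. In the latter case $-e_i$ is an exit, because $G$ is not a scroll. Lemma 4 then gives $(p,1,1)\in P$.

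By convexity, $P$ contains $\{p-2,p-1,p\}\times\{0,1\}\times\{1\}$. Thus $\tau(e_i,e_i,e_j)=0$. By Lemma 6, only $g_S$ contributes to this derivative. Since $y_0$ is nonconstant along both $e_i$ and $e_j$, we get $\alpha=0$.

**A3. The mixed case with $r=2$.** Here $y_2=x_z$ with $z\in Z$. By symmetry, assume $z\in I\setminus I'$.

If $p'=0$, then $p\ge3$, and $P$ contains $e_h+\operatorname{conv}(0,3e_i,3e_z)$. So $\tau(e_z,e_z,e_i)=0$.

Suppose $p'\ge1$. By (4), the 2-face spanned by $e_z,e_j$ is the trapezoid defined by $x_z,x_j,y_0,y_1\ge0$. The 3-face spanned by $e_z,e_j,e_h$ has no vertex with $0<h<1$. So the same four inequalities define its slice at $h=1$, which is
$$0\le x_j\le p',\qquad 0\le x_z\le p+x_j.$$
This slice contains the points with $x_z\in\{0,1,2\}$ and $x_j\in\{p'-1,p'\}$. So $\tau(e_z,e_z,e_j)=0$.

By Lemma 6, only $g_S$ contributes to derivatives along $e_z$. The slopes of $(y_0,y_1,y_2)$ along $e_z,e_i,e_j$ are $(-1,0,1)$, $(-1,1,0)$ and $(1,-1,0)$. So the vanishing derivative equals $\pm2\gamma$ in either case. Hence $\gamma=0$, and Case A is complete.

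### Case B: every facet is a scroll

Fix any vertex. By Lemma 5(c) applied to the facet $x_j=0$, each $j$ is the only exit of some block. So there are $d$ blocks, all singletons, and each $\{i\}$ has a unique exit $\pi(i)$. In particular, all edges of $P$ have length one.

If $b_{im}=0$, the 2-face spanned by $e_i,e_m$ has an edge on $x_i=1$. By (4), this edge has length at least $1+b_{mi}$, so $b_{mi}=0$. Thus $\pi$ is an involution, and it splits $[d]$ into pairs.

Let $G$ be the 2-face spanned by $e_i,e_j$, and suppose $m,\pi(m)\notin\{i,j\}$. In the 3-face spanned by $G$ and $e_m$, the functions $x_m$ and $1-x_m$ form a 1-system. By Lemma 5(b), and since all edges have length one, this face is the prism $G+[0,e_m]$.

Together with (4) and (5), this shows that $\tau(e_i,e_j,e_m)=0$ unless all three indices lie in one pair. It remains to treat the polygon $G$ of each pair $\{i,j\}$. Every edge of $G$ has $b\ge1$ in (4).

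*Suppose some edge of $G$ has $b\ge2$.* Use coordinates $(s,t)$ at one of its ends, so that it runs from $(0,0)$ to $(1,0)$. By (4), $G$ contains $(0,1)$, $(1+b,1)$, $(1,2)$ and $(2b,2)$. So the rows $t=1$ and $t=2$ each contain at least four lattice points, and $f|_G=(t-1)(t-2)\lambda$ with $\lambda$ affine.

The row $t=2$ is too long to be an edge, so $G$ has a vertex with $t\ge3$. The function $\lambda$ vanishes there and at $(0,0)$ and $(1,0)$. Hence $f|_G=0$.

*Suppose all edges of $G$ have $b=1$.* Then $G$ is the hexagon $0\le x_i,x_j\le2$, $|x_i-x_j|\le1$. Because of the prisms above, the corresponding six facet functions of $P$ involve no other coordinate. They form three systems, whose cubics have leading forms proportional to $x_i^3$, $x_j^3$ and $(x_i-x_j)^3$.

By (5), $\tau(e_i,e_j,e_i+e_j)=0$, and these three cubes span the binary cubic forms with this property. So subtracting elements of the three spaces $C_R$ makes $\tau$ vanish on this plane, without affecting the other pairs.

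We are left with $\deg f\le2$. By Lemma 4 all second derivatives of $f$ vanish, and so $f=0$. This completes the induction.

Finally, evaluation of cubics at the lattice points has rank at most $|P|$, which gives (3). ∎

## 4. Proof of Theorem 3(b)

**Lemma 8.** *The systems of $P$ satisfy $\sum_Rk_R\le3d/2$, and $k_R+k_S\le d$ for $R\ne S$. Moreover, for each $R$,*
$$\sum_{S\ne R}\varphi(k_S)\le\varphi(d-k_R)+1.$$

*Proof.* Fix a vertex. A pure system has dimension $|K|$, and a mixed one has dimension $|Z|+1$. There are at most $d/2$ mixed systems. Lemma 6 now gives the first inequality.

We claim that the support of a pure system $Q$ meets the support of at most one mixed system. Suppose it meets those of $S$ and $T$, in $i$ and $m$ respectively. Move to the vertex $e_i$. There $x_i=1$, so $Q$ is mixed, and the coordinate $x_m$ lies in its support. The members of $T$ do not involve $x_i$, so $T$ is still mixed with $x_m$ in its support. This contradicts Lemma 6 and proves the claim.

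Group each mixed system with the pure systems whose supports meet its own. Each remaining pure system forms a group by itself. Different groups have disjoint supports.

Consider a group whose supports cover $n$ indices. Its dimensions sum to at most $n+1$. Equality requires a mixed system with $I'\cup J'$ covered by pure systems. By Lemma 6, the group then has at least three members. This gives $k_R+k_S\le d$.

By convexity, $\varphi$ is superadditive, and $\varphi(a)+\varphi(b)\le\varphi(a+b-1)+1$ for $a,b\ge1$. So a group contributes at most $\varphi(n)$ to $\sum\varphi(k_S)$. When its dimensions sum to $n+1$, this uses $\varphi(n-1)+2\le\varphi(n)$, valid for $n\ge2$. In the group of $R$, the other members contribute at most $\varphi(n-k_R)+1$. Summing over the groups gives the last inequality. ∎

By (3) and Lemma 8, a system of dimension $k$ gives
$$|P|\ge\binom{d+3}3-\varphi(k)-\varphi(d-k)-1=\tfrac12(d+2)(k+1)(d-k+1)-1.$$

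To *blow up* a face of codimension at least two, require the functions of the facets containing it to have sum at least 1. It is standard that blowing up pairwise disjoint faces preserves smoothness, provided every edge not contained in one of them keeps positive length.

Write $3\Delta_d=\{x\in\mathbb R_{\ge0}^{d+1}:\sum x_i=3\}$. Partition the indices into three parts of sizes $k$, $d-k$ and $1$. Impose $x_A\le2$ for each part $A$. This is a blow-up of the kind just described, and it removes $\varphi(k)+\varphi(d-k)+1$ lattice points. All facets have width 2, and each part $A$ gives a system of dimension $|A|$. So the bound is attained. ∎

## 5. Proof of Theorem 1

### 5.1. The polytopes $V(\ell;A,B)$

Complementing $A$ or $B$, or exchanging them, changes $V$ by an integral shear or reflection. So assume $A,B\ne[d]$.

Then $V$ arises from the smooth strict Cayley polytope $0\le t\le\frac12\sum c_iy_i$ by blowing up the bottom face $y_A=2$ and the top face $y_B=2$, when these are nonempty. Since $\ell_i\ge1$, it is smooth.

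The fibre over $2e_i$ has length $\ell_i$. The fibre over $e_i+e_j$ has length $\frac12(\ell_i+\ell_j+\sigma_{ij})$, where $\sigma_{ij}$ counts how many of $A,B$ separate $i$ from $j$. Summing over the fibres gives (1).

A facet of width one forces all fibres to have length one. So the prism is the only scroll in the family. For the other members, Lemma 8 shows that $\{y_1,\dots,y_d\}$ is the only system of dimension $d-1$. An isomorphism therefore permutes the $y_i$. It preserves the lengths $\ell_i$ and the hyperplanes over which the lower and upper boundaries bend. This proves the isomorphism criterion.

**Lemma 9.** *If $P$ is not a scroll and has a system $\{y_1,\dots,y_d\}$ of dimension $d-1$, then $P$ is isomorphic to some $V(\ell;A,B)$.*

*Proof.* Choose a lattice coordinate $t$ along the fibres of $P\to2\Delta_{d-1}$. The facets outside the system are lower or upper facets. The fibres over the vertices of $2\Delta_{d-1}$ are edges, so all fibres have positive length. Hence no lower facet meets an upper facet.

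By Lemma 6, a pure vertex lies on one facet outside the system, and a mixed vertex lies on two. Each such facet function, together with $d-1$ of the $y_i$, forms a lattice coordinate system. So its $t$-coefficient is $\pm1$.

At a mixed vertex we have $I'=\{i\}$ and $J'=\{j\}$. The formulas of Lemma 6 give $x_i-x_j=1-y_A$ for some nonempty proper $A\subset[d]$.

So a ridge between two lower facets lies over a section $\{y_A=1\}$. No third lower or upper facet meets it, so it projects onto the whole section.

Any two such sections meet, since any two nontrivial bipartitions of $[d]$ separate a common pair of indices. Two distinct lower ridges would thus meet, putting a vertex on three lower facets. Hence there are at most two lower facets.

After an integral shear, the lower boundary is $t=(y_A-1)_+$, possibly with $A=\emptyset$. Likewise, the upper boundary is $t=\mu(y)-(y_B-1)_+$ with $\mu$ integral and affine. Put $c_i=\mu(2e_i)$. Integrality of $\mu(e_i+e_j)$ is the parity condition. ∎

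### 5.2. Dimension at least four

Let $P$ be a non-scroll with $|P|\le N(d)$. A system of dimension $d$ gives $P\cong2\Delta_d$. One of dimension $d-1$ gives case 3 by Lemma 9. One of dimension between $2$ and $d-2$ gives $|P|\ge N(d)+1$ by Theorem 3(b).

Otherwise all systems, if there are any, have dimension one. By (3) and Lemma 8,
$$|P|\ge\binom{d+3}3-\frac{3d}2>\binom{d+3}3-\binom d3-6=N(d),$$
a contradiction.

### 5.3. Dimension three

We use the following facts on smooth polygons; see [6] and the list reproduced in [7].

- The triangles are the $c\Delta_2$.
- The quadrilaterals are $\{0\le y\le t,\ 0\le x\le p+ry\}$ with $p,t\ge1$ and $r\ge0$. They have fan $\mathbb F_r$ and $(t+1)(p+1)+r\binom{t+1}2$ points.
- The only others with at most 9 points are a hexagon with 7 points and a pentagon with 8. Up to isomorphism, the further polygons with these two fans and at most 12 points are two hexagons, with 10 and 12 points, and one pentagon, with 11.

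Let $P$ be a non-scroll with $d=3$ and $|P|\le19$. By (3), it has a system. As above, we may assume that all systems have dimension one. Let $\{z,2-z\}$ be one of them, and let $G_0,M,G_2$ be the slices at $z=0,1,2$.

By Lemma 6, at a vertex of height one we have either $\pm(z-1)=x_3-x_1-x_2$ or $z-1=x_2-x_1$, after relabelling. In the first case, a unit corner is cut off $G_0$ or $G_2$. In the second case, the vertex lies on exactly one horizontal edge of $P$, which we call a *crease*. These local forms show the following.

- $M$ is smooth, and the creases are pairwise disjoint edges of $M$.
- Each $G_i$ arises by cutting unit corners off a polygon $\hat G_i$ with the fan of $M$.
- $\hat G_0+\hat G_2$ is $2M$ with each side corresponding to a crease moved inward by one lattice step.

*If $M$ has at least five edges*, then $|P|\ge3\cdot7$, which is too large.

*Suppose $M$ is a quadrilateral.* Take two parallel sides at distance $t$, of which $\varepsilon$ are creases. The corresponding distances in $G_0$ and $G_2$ satisfy $t_0+t_2=2t-\varepsilon$. If $t=1$, then $P$ has a facet of width one. So $t\ge2$ for every such pair, and $|M|\ge9$.

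If $r=0$, one pair has $\varepsilon=0$, so $t_0+t_2\ge4$. Then $|G_0|+|G_2|$ is at least 12 if both are rectangles, and at least $7+4$ otherwise. So $|P|\ge20$.

If $r\ge1$, then $|P|\ge5+9+5$. Equality forces $r=1$, forces $M$ to have height 2 and parallel sides $1,3$, and forces both $G_i$ to have height 1 and parallel sides $1,2$. Then $\varepsilon=2$. But moving both parallel sides of $2M$ inward gives lengths $3,5$, not $2,4$.

*So $M=c\Delta_2$.* Then $\hat G_i=c_i\Delta_2$ with $c_0+c_2\in\{2c-1,2c\}$. If $c\ge3$, then $|P|\ge10+7+3$. If $c\le2$ and some $c_i=c$, the three facets joining the sides of $M$ to $G_i$ form a $c$-system of dimension two, which is excluded. Hence $c=2$, $\{c_0,c_2\}=\{1,3\}$, and there is no crease. This is case 4.

### 5.4. Exclusivity and sharpness

The polytopes in cases 2, 3 and 4 are not scrolls. They are distinguished by the largest dimension of a system, which is $d$, $d-1$ and $1$ respectively.

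For $d=3$, the simplex $3\Delta_3$ has 20 points and is not on the list. For $d\ge4$, the example of Section 4 with $k=2$ has $N(d)+1$ points and is not a scroll. By Lemma 8, it has no system of dimension $d-1$ or $d$. This completes the proof of Theorem 1. ∎

## 6. Proof of Corollary 2

### Part (a)

Call a minimal set of facets with empty intersection *primitive*. A strict Cayley polytope is combinatorially $\Delta_k\times P_0$. So it has a primitive set disjoint from all the others.

Suppose $A\neq\emptyset,[d]$. In $V(\ell;A,B)$, the set of all facets $y_i=0$ is primitive. Each lower facet forms a primitive set with the $y_i$ indexed by $A$ or by its complement. Each pair consisting of a lower and an upper facet is primitive. These sets connect all the facets, so $V$ is not strictly Cayley. The same holds if $B\neq\emptyset,[d]$. If $A,B\in\{\emptyset,[d]\}$, then $V$ is strictly Cayley.

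By (1), the condition $|V|\le(d+1)^2$ means
$$(d+1)\textstyle\sum(\ell_i-1)+a(d-a)+b(d-b)\le2d+2.$$
The parity condition says that $\{i:\ell_i\text{ even}\}$ is $A\triangle B$ or its complement. Apart from the prism, the solutions are as follows.

| $\ell$ | $A$ | $B$ | Dimensions | Points |
|---|---|---|---|---|
| $(3,1,\dots,1)$ | $\emptyset$ | $\emptyset$ | all | $(d+1)^2$ |
| $(2,1,\dots,1)$ | $\{1\}$ | $\emptyset$ | all | $(d+1)^2-1$ |
| $(1,\dots,1)$ | $\{1\}$ | $\{1\}$ | all | $(d+1)^2-2$ |
| $(1,\dots,1)$ | $\{1,2\}$ | $\{1,2\}$ | $4,\ 5$ | $24,\ 36$ |
| $(2,1,1)$ | $\{2\}$ | $\{3\}$ | $3$ | $16$ |

Only the first is strictly Cayley. Case 4 of Theorem 1 adds $3\Delta_3$ with four corners cut off, which has 16 points and is not a combinatorial product. Since $(d+1)^2\le N(d)$, this proves (a).

### Part (b)

**Non-scrolls.** For $d=4$, these are $2\Delta_4$ and the first four rows of the table above, five in all.

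For $d=3$, formula (1) gives the following eleven polytopes in case 3.

| $A,\ B$ | $\ell$ |
|---|---|
| $\emptyset,\ \emptyset$ | $311,\ 222$ |
| $\{1\},\ \emptyset$ | $211,\ 122,\ 411,\ 231$ |
| $\{1\},\ \{1\}$ | $111,\ 311,\ 131$ |
| $\{2\},\ \{3\}$ | $211,\ 122$ |

Cases 2 and 4 add five more, giving 16.

**A normal form for scrolls.** The 1-systems of a scroll are disjoint. By repeated use of Lemma 5(b), together they project it onto a product $\Pi$ of unimodular simplices.

The fibres $P_u$ over the vertices $u$ of $\Pi$ are smooth polytopes of dimension $m=d-\dim\Pi$ with a common fan. Their support numbers are affine in $u$, and $|P|=\sum|P_u|$.

Conversely, every such family defines a smooth polytope. It has no further 1-system exactly when the family is *reduced*, meaning that no ray of the fan gives a facet of width one in every $P_u$.

So scrolls correspond bijectively to reduced families, up to translations of the fibres, symmetries of $\Pi$, and $GL_m(\mathbb Z)$. For $m=1$, only the family of unit segments is not reduced.

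Call a quadrilateral *thick* if it has no facet of width one. The small point counts are:

| Fan | Not thick | Thick |
|---|---|---|
| $\mathbb F_0$ | $4,6,8,\dots$ | $9,12,15,16,\dots$ |
| $\mathbb F_1$ | $5,7,9,\dots$ | $9,12,14,15,\dots$ |
| $\mathbb F_2$ | $6,8,\dots$ | $12,15,\dots$ |
| $\mathbb F_r$, $r\ge3$ | at least $7$ | at least $15$ |

Families of rectangles are counted up to simultaneous transposition. In the next two tables, sums in parentheses are split by the size of the unique thick member. Sums for families with a parameter $p$ are split by $p=1,2,\dots$. The parameters $a,b,c$ are nonnegative integers.

**Scrolls with $d=3$ and $|P|\le19$.**

| $m$ | $\Pi$ | Families | Number |
|---|---|---|---|
| 0 | any | products of simplices | $3$ |
| 1 | $\Delta_2$ | three lengths with sum $\le16$ | $123-1$ |
| 1 | $\Delta_1^2$ | lengths $p+\{0,a\}+\{0,b\}$ with $a\le b$ and $4p+2a+2b\le15$ | $12+6+2-1$ |
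| 2 | $\Delta_1$ | triangles with dilation factors $12,13,14,22,23$ | $5$ |
| 2 | $\Delta_1$ | $\mathbb F_0$, with $0,1,2$ thick members | $6+(4+3+1)+1$ |
| 2 | $\Delta_1$ | $\mathbb F_1$, with $1,2$ thick members | $(3+2+1)+1$ |
| 2 | $\Delta_1$ | $\mathbb F_2$, with $6+12$ points | $1$ |
| 2 | $\Delta_1$ | other polygons: $7{+}7$, $7{+}10$, $7{+}12$, $8{+}8$, $8{+}11$ points | $5$ |

The total is 177, and $177+16=193$. With the bound 16, the same enumeration gives $97+6=103$, in agreement with Lundman.

**Scrolls with $d=4$ and $|P|\le25$.**

| $m$ | $\Pi$ | Families | Number |
|---|---|---|---|
| 0 | any | products of simplices | $5$ |
| 1 | $\Delta_3$ | four lengths with sum $\le21$ | $431-1$ |
| 1 | $\Delta_2\times\Delta_1$ | lengths $p+\{0,a,b\}+\{0,c\}$ with $a\le b$ and $6p+2a+2b+3c\le19$ | $39+11+1-1$ |
| 1 | $\Delta_1^3$ | lengths $p+\{0,a\}+\{0,b\}+\{0,c\}$ with $a\le b\le c$ and $2p+a+b+c\le4$ | $4+1-1$ |
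| 2 | $\Delta_2$ | triangles with dilation factors $112,113,114,122,123,124,133,222,223$ | $9$ |
| 2 | $\Delta_2$ | $\mathbb F_0$, none thick, with or without a unit square | $9+13$ |
| 2 | $\Delta_2$ | $\mathbb F_0$, with $1,2$ thick members | $(13+8+3+1)+3$ |
| 2 | $\Delta_2$ | $\mathbb F_1$, with $1,2$ thick members | $(6+2+1+1)+2$ |
| 2 | $\Delta_2$ | $\mathbb F_2$, with $6+6+12$ points | $1$ |
| 2 | $\Delta_2$ | other polygons: $7{+}7{+}7$, $7{+}7{+}10$, $8{+}8{+}8$ points | $3$ |
| 2 | $\Delta_1^2$ | see below | $5$ |
| 3 | $\Delta_1$ | see below | $7$ |

*The case $m=2$, $\Pi=\Delta_1^2$.* Triangles give the dilation factors $1122$, $1223$ and $2222$.

In a reduced family of quadrilaterals, the distance between each pair of parallel sides exceeds one along a whole edge of $\Pi$. For rectangles, this picks out two edges of $\Pi$. They are opposite, adjacent or equal, giving at least 24, 25 or 26 points respectively. Any enlargement adds at least two points, so there are two families.

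All other fans need at least 28 points. This gives five families.

*The case $m=3$.* Say $|P_0|\le|P_1|$, so that $|P_0|\le12$. The three-dimensional list leaves four possibilities.

- *$P_0$ is a simplex.* The dilation factors are $12$, $13$ or $22$. This gives three families.

- *The fan is that of a $\mathbb P^2$-bundle over $\mathbb P^1$.* Its polytopes are $\{x\in s\Delta_2,\ 0\le t\le p+ax_1+bx_2\}$ with fixed $0\le a\le b$. They have $(p+1)\binom{s+2}2+(a+b)\binom{s+2}3$ points. A reduced pair needs some $s\ge2$, and also some $p\ge2$ if $b=0$. For $b=0$, the pairs of parameters $(s,p)$ are $\{(1,2),(2,1)\}$, $\{(1,3),(2,1)\}$ and $\{(1,1),(2,2)\}$. The only other solution is $\{(1,1),(2,1)\}$ with $(a,b)=(0,1)$. This gives four families.

- *$P_0$ is $2\Delta_3$ with a corner cut off.* A reduced pair has at least $9+19$ points, which is too many.

- *$P_0$ is a combinatorial cube.* If $|P_0|\le10$, a reduced pair has $|P_1|\ge27$. If $|P_0|=12$, then $|P_1|\le13$, so $P_1$ has two parallel facets at distance one. Either both polytopes are $1\times1\times2$ boxes, or all pairs of parallel facets of $P_0$ are at distance one. In neither case is the pair reduced.

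The table totals 576. Adding the five non-scrolls gives 581. ∎
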